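\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hv}{\textup{\textbf{(H$\vv$)}}}
\newcommand{\Ha}{\textup{\textbf{(H$a$)}}}
\newcommand{\Hq}{\textup{\textbf{(H$q$)}}}
\newcommand{\Hb}{\textup{\textbf{(H$q$b)}}}
\newcommand{\Pone}{\textup{\textbf{(P$_1$)}}}
\newcommand{\Pinf}{\textup{\textbf{(P$_\infty$)}}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Sharp conditions for the Floquet principal eigenvalue\\ of nonlocal equations with an arbitrary drift}
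\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a time-periodic transport equation on $\R^d$ with a confining fitness and an integral mutation term. Cloez, El Abdouni and Gabriel obtained exponentially stable Floquet eigenelements when the characteristics spend a bounded time in each ball. We remove this hypothesis and give necessary and sufficient conditions. In particular, their conclusion holds for all fitnesses and kernels exactly when the period map of the flow has no invariant probability measure. For bounded kernels we also treat the regime with no spectral gap in $L^1$: eigenelements exist at every mutation rate if and only if an explicit series diverges, and they then attract bounded data exponentially fast. For regular coefficients this always happens in dimension one, and it can fail in every higher dimension.
\end{abstract}

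{\footnotesize\noindent\textbf{MSC2020:} 35B10, 35B40, 35R09, 37A30, 47B65}

\section{Introduction}

This paper is about the linear equation
\begin{equation}\label{eq:main}
\partial_t u(t,x)+\Div_x(u(t,x)\vv(t,x))=\int_{\R^d}u(t,y)q(t,y,x)\,dy+a(t,x)u(t,x),\qquad x\in\R^d,
\end{equation}
whose coefficients are Borel measurable and $T$-periodic in time. It describes a population structured by a trait $x$, with fitness $a$ and mutation kernel $q\geq0$, in an environment whose motion produces the drift $\vv$. We write $S_{t,s}$ for its solution operator on $L^1(\R^d)$, $X_{t,s}$ for the flow of $\vv$, and $B_R=B(0,R)$.

Cloez, El Abdouni and Gabriel~\cite[Theorem~1.1]{CEG} proved that~\eqref{eq:main} has a Floquet principal eigenvalue, with a spectral gap in $L^1$, under the transience condition
\begin{equation}\label{eq:CEG}
\forall R>0,\qquad\sup_{x\in\R^d}\big|\{t\geq0,\ |X_{t,0}(x)|<R\}\big|<\infty.
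\end{equation}
This condition forbids equilibria, periodic orbits and every other recurrent trajectory. In dimension one, the same role is played by the sign condition on the drift in~\cite{CG,CH,WFLN}. Some restriction is needed, since for $\vv=0$ the existence of an eigenfunction depends on the integrability of $1/(\sup a-a)$, see~\cite{Burger,Coville} and, for periodic coefficients,~\cite{RS}. Recurrent drifts have recently been considered on compact spaces~\cite{DGL,He,LZZ}. Our aim is to determine exactly what remains of the result of~\cite{CEG} when~\eqref{eq:CEG} is dropped.

\medskip

Our hypotheses are the following.
\begin{itemize}[leftmargin=14mm]
\item[\Hv] $\vv\in L^\infty(\R,W^{1,\infty}_\loc(\R^d))$, and $\vv/(1+|x|)$ and $\Div_x\vv$ are bounded.
\item[\Ha] $a$ is locally bounded and $\sup_{t,\,|x|>R}a(t,x)\to-\infty$ as $R\to\infty$.
\item[\Hq] For some $r_0>0$ we have $q(t,y,x)>0$ for a.e.\ $(t,y,x)$ with $|x-y|<r_0$, and
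\[\hat q:=\esssup_{t,y}\int q(t,y,x)\,dx<\infty,\qquad\varpi(M):=\esssup_{t,y}\int(q(t,y,x)-M)_+\,dx\xrightarrow[M\to\infty]{}0.\]
\end{itemize}
Up to null sets, these are the hypotheses of~\cite{CEG} with three of them deleted: condition~\eqref{eq:CEG}, the time continuity of $q$, and a uniform lower bound on a local integral of $q$. Some statements concern bounded kernels:
\begin{itemize}[leftmargin=14mm]
\item[\Hb] $\hat q<\infty$ and $q_0\1_{|x-y|<r_0}\leq q(t,y,x)\leq q_1$ for some $r_0,q_0,q_1>0$.
\end{itemize}

A \emph{Floquet triplet} $(\lambda,f,\phi)$ consists of $\lambda\in\R$ and two $T$-periodic families of nonnegative measurable functions such that $\|f_0\|_{L^1}=1$ and, for $t\geq s$,
\[S_{t,s}f_s=e^{\lambda(t-s)}f_t,\qquad(S_{t,s})^*\phi_t=e^{\lambda(t-s)}\phi_s,\qquad\langle\phi_t,f_t\rangle=1.\]
We are interested in the estimate
\begin{equation}\label{eq:conv}
\big\|e^{-\lambda(t-s)}S_{t,s}u-\langle\phi_s,u\rangle f_t\big\|_{L^1}\leq Ce^{-\rho(t-s)}\|u\|_Y\qquad\forall u\in Y,\ t\geq s,
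\end{equation}
with $C,\rho>0$, in the two following forms.
\begin{itemize}[leftmargin=14mm]
\item[\Pone] There is a Floquet triplet with $\phi_t\in L^\infty$, and~\eqref{eq:conv} holds with $Y=L^1$.
\item[\Pinf] There is a Floquet triplet with $\phi_t\in L^1+L^\infty$, and~\eqref{eq:conv} holds with $Y=L^1\cap L^\infty$.
\end{itemize}
Applied to $u-\langle\phi_s,u\rangle f_s$, property \Pone{} gives the conclusion of~\cite{CEG}, the time continuity of $\phi_t$ being understood here in the weak-$*$ sense. We will see that $\phi_0>0$ a.e., so both properties force $\lambda$ to equal
\[\lambda_F:=\limsup_{n\to\infty}\frac1{nT}\log\|S_{nT,0}\1_{B_1}\|_{L^1}.\]

The criteria involve the period map $F=X_{T,0}$ and the functions
\[A_n(x)=\int_0^{nT}a(t,X_{t,0}(x))\,dt,\qquad A=A_1,\qquad G_\lambda(x)=\sum_{n\geq0}e^{A_n(x)-n\lambda T},\]
with the convention $G_{-\infty}=+\infty$. They define two exponents $-\infty\leq\sigma\leq\omega<\infty$, which do not depend on $q$:
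\[\omega=\inf\{\lambda,\ G_\lambda\in L^\infty\},\qquad\sigma=\inf\{\lambda,\ G_\lambda\in L^1_\loc\}.\]
A constant is called \emph{constructive} if the proof computes it from $d$, $T$ and the bounds and rates of convergence in \Hv-\Ha-\Hq. The rate attached to the positivity of $q$ is that at which the measure of $\{(t,y,x)\in[0,T]\times B_R^2,\ |x-y|<r_0,\ q<c\}$ tends to $0$ with $c$.

\begin{thm}\label{thm:L1}
Assume \Hv-\Ha-\Hq. Then $\lambda_F$ is finite, there is at most one Floquet triplet, and \Pone{} holds if and only if $\lambda_F>\omega$.
The constants $C$ and $\rho$ are constructive, given any $\underline\lambda\leq\lambda_F$ and $n_0\geq1$ such that $A_{n_0}\leq n_0\underline\lambda T-1$ a.e.
\end{thm}

The eigenelements can survive the loss of the spectral gap in $L^1$. This regime is governed by $\sigma$.

\begin{thm}\label{thm:Linf}
Assume \Hv-\Ha-\Hb. Then \Pinf{} holds if and only if $\lambda_F>\sigma$. Moreover, there are thresholds $0\leq\eps_\sigma\leq\eps_\omega<\infty$ such that the equation with kernel $\eps q$ behaves as follows.
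\begin{enumerate}[label=\roman*),itemsep=0pt]
\item If $0<\eps<\eps_\sigma$, there is no Floquet triplet.
\item If $\eps>\eps_\sigma$, then \Pinf{} holds. If in addition $\eps<\eps_\omega$, then $\phi_0$ is unbounded.
\item If $\eps>\eps_\omega$, then \Pone{} holds.
\end{enumerate}
Finally,
\[\eps_\sigma=0\iff G_\sigma\notin L^1_\loc\qquad\text{and}\qquad\eps_\omega=0\iff G_\omega\notin L^1_\loc.\]
\end{thm}

The next result identifies the optimal replacement for~\eqref{eq:CEG}.

\begin{thm}\label{thm:drift}
Assume \Hv.
\begin{enumerate}[label=\roman*),itemsep=0pt]
\item Property \Pone{} holds for all $a$ and $q$ satisfying \Ha-\Hq{} if and only if $F$ has no invariant probability measure. This is equivalent to
\begin{equation}\label{eq:sublinear}
\forall R>0,\qquad\lim_{\tau\to\infty}\frac1\tau\sup_{x\in\R^d}\big|\{t\in[0,\tau],\ |X_{t,0}(x)|<R\}\big|=0,
\end{equation}
and $C,\rho$ are then constructive, given the rates in~\eqref{eq:sublinear}.
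\item Property \Pone{} holds for all continuous $a$ and all $q$ satisfying \Ha-\Hq{} if and only if every invariant probability measure of $F$ is absolutely continuous.
\item For $d\leq2$, both~\eqref{eq:CEG} and~\eqref{eq:sublinear} are equivalent to the absence of fixed points of $F$. For each $d\geq3$, some smooth divergence-free drift satisfies \Hv{} and~\eqref{eq:sublinear} but not~\eqref{eq:CEG}.
\end{enumerate}
When the condition on $F$ in i) or ii) fails, the counterexample can be chosen with $q=\eps\1_{|x-y|<1}$ and with no Floquet triplet such that $\phi_0$ is bounded.
\end{thm}

For regular coefficients in dimension one, no assumption on the trajectories is needed at all.

\begin{cor}\label{cor:main}
Assume \Hv-\Ha-\Hb{} and $a\in L^\infty(\R,W^{1,\infty}_\loc(\R^d))$.
\begin{enumerate}[label=\roman*),itemsep=0pt]
\item If $d=1$ and $\vv\in L^\infty(\R,W^{2,\infty}_\loc(\R))$, then \Pinf{} holds. If $F$ has fixed points, then
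\[\omega T=\max_{F(p)=p}A(p),\qquad\sigma T=\max_{F(p)=p}\big(A(p)-\log^+F'(p)\big),\]
and $\eps_\omega=0$ if and only if the first maximum is attained at a point where $F'\leq1$.
\item In any dimension, \Pinf{} holds if $\vv$ is affine in $x$ and $DF$ has no eigenvalue of modulus one.
\item If $d\geq2$, $\vv=(x_2,0,\dots,0)$ and $a=-|x|^2$, then $\eps_\sigma>0$. For the kernel $\eps q$ with $\eps$ small, $S_{T,0}$ has no nonnegative eigenfunction in $L^1$.
\end{enumerate}
\end{cor}

For instance, $\vv=x$ and $a=-x^2$ on $\R$ give $\sigma=-1$ and $\omega=0$. For rare mutations \Pone{} fails, and yet bounded integrable data converge exponentially fast to the Floquet profile. We do not decide whether a triplet exists at $\eps=\eps_\sigma$, and we do not quantify the constants in \Pinf.

\medskip

Theorem~\ref{thm:drift}~i) contains the result of~\cite{CEG}, and it provides constructive constants without the pointwise lower bound on $q$ required there. The form of the criterion in Theorem~\ref{thm:L1} is known on compact spaces. It appears in~\cite{RS} without drift and in~\cite{He} for periodic systems with constant velocities on the circle. The closest work is that of Liang, Zhang and Zhang~\cite{LZZ}, on autonomous equations with continuous coefficients on compact manifolds. They prove the analogue of this criterion, deduce a threshold analogous to $\eps_\omega$, and give sufficient conditions, among which unique ergodicity with a bounded invariant density. The exact characterizations in Theorem~\ref{thm:drift} and the theory attached to $\sigma$ appear to be new.

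In the autonomous one-dimensional case, Ducrot, Griette and Liang~\cite{DGL} found multiple and measure-valued eigenpairs for sign-changing drifts on the circle. We know their work only through the accounts in~\cite{He,LZZ}, and it may overlap with the autonomous case of Corollary~\ref{cor:main}~i). The correction of the fitness by the expansion rate at an unstable equilibrium appears, without mutations, in~\cite{GPP}.

\medskip

As in~\cite{CEG}, we split $S_{T,0}$ into a transport part and a weakly compact part. The main additional idea is to use $G_\lambda$ as a weight, which lowers the growth rate of the transport part from $\omega$ to any $\lambda>\sigma$. Section~\ref{sec:op} contains the abstract tools, and Section~\ref{sec:pde} applies them to~\eqref{eq:main}.

\section{Some results on positive operators}\label{sec:op}

From now on $\|\cdot\|$ is the norm of $L^1=L^1(\R^d)$, and balls are centered at the origin. In this section $S$ is a bounded positive operator on $L^1$. Its adjoint is extended to nonnegative measurable functions by monotone convergence. An \emph{eigentriplet} of $S$ is a triplet $(\Lambda,f,\phi)$ with $\Lambda>0$, $f,\phi\geq0$, $Sf=\Lambda f$, $S^*\phi=\Lambda\phi$ and $\|f\|=\langle\phi,f\rangle=1$. We will use the condition
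\begin{equation}\label{eq:kernel}
Su(x)\geq\int k(x,y)u(y)\,dy\quad\text{for all }u\geq0,\qquad\text{with }k>0\text{ a.e.}
\end{equation}
For a ball $B$, the quantity $\pi_B(c)=|\{(x,y)\in B^2,\ k(x,y)<c\}|$ then tends to $0$ with $c$.

The qualitative content of the first result is classical. Its last step is the proof of Harris's theorem from~\cite{HM,CM}, as used for nonconservative problems in~\cite{FGM}.

\begin{thm}\label{thm:op}
Assume~\eqref{eq:kernel} and $r(S)=1$. Suppose that for each $\eta>0$ there are $n\geq1$, $M>0$ and a ball $B$ such that
\begin{equation}\label{eq:D}
\big\|(S^nu-M\|u\|\1_B)_+\big\|\leq\eta\|u\|\qquad\forall u\in L^1_+.
\end{equation}
Then $S$ has an eigentriplet $(1,f,\phi)$ with $\phi\in L^\infty$, and $\|S^ju-\langle\phi,u\rangle f\|\leq C\zeta^j\|u\|$ for all $u\in L^1$ and $j\geq0$. The constants $C$ and $\zeta<1$ are explicit in terms of bounds on $\|S\|$, on the data in~\eqref{eq:D} and on the functions $\pi_B$.
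\end{thm}

\begin{proof}
Given a ball $B$ and $\theta,c>0$, let $D$ be the set of $x\in B$ such that $|\{y\in B,\ k(x,y)<c\}|\leq\theta/2$. Then
\begin{equation}\label{eq:markov}
|B\setminus D|\leq\frac{2\pi_B(c)}\theta,\qquad\text{and}\qquad\int k(\cdot,y)g(y)\,dy\geq\frac{c\theta}2\1_D\quad\text{if }0\leq g\leq1\text{ and }\int_Bg\geq\theta.
\end{equation}
The same holds for the transposed kernel.

\smallskip
\emph{Step 1: the dual eigenfunction.} Let $n,M,B$ correspond to $\eta=1/2$. By duality,
\begin{equation}\label{eq:Ddual}
\|S^{*n}\psi\|_\infty\leq\tfrac12\|\psi\|_\infty+M\int_B\psi\qquad\forall\psi\in L^\infty_+.
\end{equation}
The spectral radius of a positive operator belongs to its spectrum. Hence $\|(z-S^*)^{-1}\1\|_\infty=\|(z-S^*)^{-1}\|\to\infty$ as $z\downarrow1$. Normalizing these functions gives $\psi_j\geq0$ with $\|\psi_j\|_\infty=1$ and $\|S^*\psi_j-\psi_j\|_\infty\to0$. By~\eqref{eq:Ddual}, $\liminf\int_B\psi_j\geq1/(2M)$. A weak-$*$ limit point is thus a nonzero solution $\phi\geq0$ of $S^*\phi=\phi$, and $\phi>0$ a.e.\ by~\eqref{eq:kernel}. We normalize it for now by $\|\phi\|_\infty=1$, so that $\int_B\phi\geq1/(2M)$ by~\eqref{eq:Ddual}. The norm $[u]=\langle\phi,|u|\rangle$ satisfies $[Su]\leq[u]\leq\|u\|$.

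\smallskip
\emph{Step 2: a Lyapunov inequality.} Choose $c$ with $\pi_B(c)\leq1/(16M^2)$ and set $\delta=c/(4M)$. The transposed form of~\eqref{eq:markov}, with $g=\phi$ and $\theta=1/(2M)$, gives $|B\cap\{\phi<\delta\}|\leq1/(4M)$. For $u\geq0$, the integral of $S^nu$ over $\{\phi<\delta\}$ is then at most $\frac34\|u\|$ by~\eqref{eq:D}. Its integral over $\{\phi\geq\delta\}$ is at most $[u]/\delta$. Iterating, with $\Theta=4/\delta$,
\begin{equation}\label{eq:lyap}
\|S^{jn}u\|\leq(3/4)^j\|u\|+\Theta[u]\qquad\forall u\in L^1,\ j\geq1.
\end{equation}

\emph{Step 3: a local contraction.} Let $L=8\Theta$, and let $n',M'$ and $B'\supset B$ correspond to $\eta=1/(4L)$. Consider $u$ with $\langle\phi,u\rangle=0$ and $\|u\|\leq L[u]$, normalized by $[u_+]=[u_-]=1$. Then $\|u_\pm\|\leq2L$ and $\|S^{n'}u_\pm\|\geq1$, so the functions $g_\pm=\min(S^{n'}u_\pm,2LM'\1_{B'})$ have mass at least $1/2$. Choose $c'$ with $\pi_{B'}(c')\leq1/(32LMM')$ and apply~\eqref{eq:markov} to $g_\pm/(2LM')$ with $\theta=1/(4LM')$. We get $S^{n'+1}u_\pm\geq\frac{c'}4\1_D$ with $|B'\setminus D|\leq1/(4M)$, hence $\int_D\phi\geq1/(4M)$. Subtracting this common part yields
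\begin{equation}\label{eq:local}
[S^{n'+1}u]\leq(1-\alpha)[u],\qquad\alpha=c'/(16M).
\end{equation}

\emph{Step 4: conclusion.} Let $N>n'$ be a multiple of $n$, let $\beta=\alpha/(2\Theta)$ and set $\|u\|_\beta=[u]+\beta\|u\|$. Suppose $\langle\phi,u\rangle=0$. If $\|u\|\leq L[u]$, then~\eqref{eq:lyap} and~\eqref{eq:local} give
\[\|S^Nu\|_\beta\leq(1-\alpha/2)[u]+\tfrac34\beta\|u\|.\]
Otherwise~\eqref{eq:lyap} gives $\|S^Nu\|\leq\frac78\|u\|$, so that $\|S^Nu\|_\beta\leq\big(1-\frac\beta{8(1+\beta)}\big)\|u\|_\beta$. Thus $S^j$ decays geometrically on $\{\phi\}^\perp$, with explicit constants. If $g\geq0$ and $[g]=1$, then $Sg-g\in\{\phi\}^\perp$, so $S^jg$ converges to a fixed point $f\geq0$. It satisfies $[f]=1$ and, by~\eqref{eq:lyap}, $1\leq\|f\|\leq\Theta$. We apply the decay to $u-\langle\phi,u\rangle f$ and rescale $f$ and $\phi$.
\end{proof}

The next two lemmas are versions of standard facts on recurrent kernels and of Kendall's renewal theorem, see~\cite{Nummelin}.

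\begin{lem}\label{lem:unique}
Under~\eqref{eq:kernel}, $S$ has at most one eigentriplet. If it exists, then $f,\phi>0$ a.e., and $\inf_n\Lambda^{-n}\langle\1_B,S^n\1_B\rangle>0$ for all large balls $B$.
\end{lem}

\begin{proof}
By~\eqref{eq:kernel}, a nonnegative solution of $Sg=\Lambda g$ or $S^*g=\Lambda g$ is either zero or positive a.e. Let $(\Lambda',f',\phi')$ be a second eigentriplet, say with $\Lambda'\leq\Lambda$. For $c>0$, the function $g=\min(f,cf')$ satisfies $Sg\leq\Lambda g$, and pairing with $\phi$ shows that $Sg=\Lambda g$. So $(f-cf')_+=f-g$ is zero or positive a.e. As $c$ is arbitrary, $f/f'$ is constant, whence $f=f'$ and $\Lambda=\Lambda'$. The same argument with $\min(\phi,c\phi')$, paired with $f$, gives $\phi=\phi'$.

Let $u=\min(f,M\1_B)$ and $\psi=\min(\phi,M\1_B)$. For $M$ and $B$ large and all $n$,
\[M^2\Lambda^{-n}\langle\1_B,S^n\1_B\rangle\geq\Lambda^{-n}\langle\psi,S^nu\rangle\geq\langle\psi,f\rangle-\langle\phi,f-u\rangle\geq1/2.\qedhere\]
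\end{proof}

For a set $D$ with $0<|D|<\infty$, we denote by $\Pi_D$ the operator $u\mapsto\langle\1_D,u\rangle\1_D$.

\begin{lem}\label{lem:renewal}
Let $S=W+K$ with $W,K\geq0$ and $K^\ell\geq c\,\Pi_D$ for some $\ell\geq1$ and $c>0$. Set $s_n=\langle\1_D,S^n\1_D\rangle$ and $w_n=\langle\1_D,W^n\1_D\rangle$, and let $\Lambda>0$.
\begin{enumerate}[label=\roman*),itemsep=0pt]
\item If $\sum\Lambda^{-n}w_n=\infty$, then $\limsup s_n^{1/n}>\Lambda$.
\item If $\ell=1$ and $\Lambda^{-n}s_n$ converges geometrically to a positive limit, then $\limsup w_n^{1/n}<\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
By scaling we take $\Lambda=1$. Let $s(z)=\sum s_nz^n$ and $w(z)=\sum w_nz^n$. In the expansion of $(W+K)^n$, keep the words $W^{n_0}K^\ell W^{n_1}\cdots K^\ell W^{n_j}$ with $n_i\geq0$, which are pairwise distinct. This gives
\begin{equation}\label{eq:renewal}
s(z)\geq\sum_{j\geq0}(cz^\ell)^jw(z)^{j+1},\qquad z>0.
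\end{equation}
If $w(1)=\infty$, then $cz^\ell w(z)\geq1$ for some $z<1$. Hence $s(z)=\infty$, which proves i).

For ii) we may replace $W$ by the larger operator $S-c\,\Pi_D$. Then~\eqref{eq:renewal} is an equality, so $w=s/(1+czs)$ near $0$. By assumption, $s$ extends meromorphically to a disc of radius larger than $1$, with a single pole at $z=1$. Since $1+czs\geq1$ on $[0,1)$, the function $s/(1+czs)$ is analytic in a neighborhood of $[0,1]$. As $w_n\geq0$, Pringsheim's theorem shows that the radius of convergence of $w$ exceeds $1$.
\end{proof}

\section{Application to the equation with an arbitrary drift}\label{sec:pde}

Under \Hv, the maps $X_{t,s}$ are locally bi-Lipschitz homeomorphisms. With $N_\infty=\|\vv/(1+|x|)\|_\infty$, they and their Jacobians $J_{t,s}$ satisfy
\begin{equation}\label{eq:flow}
\Big|\log\frac{1+|X_{t,s}(x)|}{1+|x|}\Big|\leq N_\infty|t-s|,\qquad|\log J_{t,s}|\leq\|\Div_x\vv\|_\infty|t-s|.
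\end{equation}
Under \Ha, the function $A$ is therefore locally bounded and tends to $-\infty$ at infinity. We set
\[V_{t,s}u(x)=u(X_{s,t}(x))J_{s,t}(x)e^{\int_s^ta(s',X_{s',t}(x))ds'},\qquad\cB_tu(x)=\int u(y)q(t,y,x)\,dy.\]
The mild solutions of~\eqref{eq:main} are given by Duhamel's formula
\begin{equation}\label{eq:duhamel}
S_{t,s}=V_{t,s}+K_{t,s},\qquad K_{t,s}=\int_s^tV_{t,s'}\cB_{s'}S_{s',s}\,ds'.
\end{equation}
It is solved by iteration, which produces the Dyson--Phillips series and only requires $q$ to be measurable in time. Let $b=\hat q+\sup a_++\|\Div_x\vv\|_\infty$. The norm of $S_{t,s}$ on $L^1$, and those of $V_{t,s}$ on $L^1$ and $L^\infty$, are at most $e^{b(t-s)}$.

We write $S,V,K$ for $S_{T,0},V_{T,0},K_{T,0}$. Then $S^n=V^n+K_{nT,0}$ and $V^{*n}\psi=e^{A_n}\psi\circ F^n$. Consequently
\begin{equation}\label{eq:omega}
r(V)=e^{\omega T},\qquad\omega=\lim_{n\to\infty}\frac{\esssup A_n}{nT}=\inf_n\frac{\esssup A_n}{nT},\qquad V^*G_\lambda=e^{\lambda T}(G_\lambda-1).
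\end{equation}
Floquet triplets correspond bijectively to eigentriplets $(e^{\lambda T},f_0,\phi_0)$ of $S$, through
\begin{equation}\label{eq:floquet}
f_t=e^{-\lambda t}S_{t,0}f_0,\qquad\phi_t=e^{-\lambda(T-t)}(S_{T,t})^*\phi_0,\qquad t\in[0,T].
\end{equation}

\subsection{Preliminary lemmas}

In this subsection we assume \Hv-\Ha-\Hq. The first lemma is a quantitative form of the weak compactness found in~\cite{CEG}.

\begin{lem}\label{lem:compact}
Let $\tau=t-s>0$ and $\eta>0$. There are constructive $M,R$ such that
\[\|(K_{t,s}u-M\|u\|\1_{B_R})_+\|\leq\eta\|u\|\qquad\forall u\in L^1_+.\]
Under \Hb{} we also have $\|K_{t,s}u\|+\|K_{t,s}u\|_\infty\leq(\hat q+q_1)\tau e^{b\tau}\|u\|$.
\end{lem}

\begin{proof}
Split the kernel of $\cB_{s'}$ in~\eqref{eq:duhamel} as $\min(q,M_0)+(q-M_0)_+$. Then $K_{t,s}u=g_1+g_2$, with $\|g_1\|_\infty\leq M_0\tau e^{b\tau}\|u\|$ and $\|g_2\|\leq\varpi(M_0)\tau e^{b\tau}\|u\|$. The choices $M_0=q_1$ and $M_0=0$ give the last assertion.

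Let $\Gamma>0$. By~\eqref{eq:flow} and \Ha, for $R$ large we have $a\leq-\Gamma$ during $[s,t]$ along every characteristic that ends outside $B_R$ at time $t$. Hence
\[\int_{B_R^c}K_{t,s}u\leq\hat qe^{b\tau}\|u\|\int_s^te^{-\Gamma(t-s')}ds'\leq\frac{\hat qe^{b\tau}}\Gamma\|u\|.\]
It remains to take $M_0$ and $\Gamma$ large.
\end{proof}

\begin{lem}\label{lem:positive}
The operator $K$, and hence $S$, satisfies~\eqref{eq:kernel}, and $\pi_B(c)\to0$ at a constructive rate. For every ball $B$ and every $\eta>0$, there are $D\subset B$ with $|B\setminus D|<\eta$ and a constructive $c>0$ such that $K^2\geq c\,\Pi_D$. Under \Hb, for every ball $B$ there is $c>0$ such that $K\geq c\,\Pi_B$.
\end{lem}

\begin{proof}
Let $E_t(x)=\exp\int_0^ta(s,X_{s,0}(x))ds$. On nonnegative functions we have $\cB_tV_{t,0}=V_{t,0}\widetilde\cB_t$, where $\widetilde\cB_t$ has the kernel
\[\tilde q(t,y,x)=q(t,X_{t,0}(y),X_{t,0}(x))\,J_{t,0}(x)E_t(y)/E_t(x).\]
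The Dyson--Phillips series then reads $K=V\widetilde K$. The kernel of $\widetilde K$ is
\[\tilde k(x,y)=\sum_{N\geq1}\int_{0<t_1<\dots<t_N<T}\int\prod_{j=1}^N\tilde q(t_j,z_{j-1},z_j)\,dz_1\cdots dz_{N-1}\,dt_1\cdots dt_N,\qquad z_0=y,\ z_N=x.\]
Fix a ball $B$. Choose $r>0$ such that $|X_{t,0}(x)-X_{t,0}(y)|<r_0$ whenever $t\in[0,T]$, $x,y\in B$ and $|x-y|<r$. By \Hq{} and~\eqref{eq:flow}, the measure of
\[Z_c=\{(t,y,x)\in[0,T]\times B^2,\ |x-y|<r,\ \tilde q(t,y,x)<c\}\]
tends to $0$ with $c$ at a constructive rate. Under \Hb{} it vanishes for small $c$.

Fix $N\geq2$ with $\operatorname{diam}B<Nr/3$. For $x,y\in B$, consider the points of the $N$-th domain of integration such that $z_j\in B$ and $|z_j-z_{j-1}|<r$ for all $j$. They form a set of measure at least some $c_1>0$ independent of $x,y$, because each $z_j$ may be any point of $B$ within $r/3$ of $y+\frac jN(x-y)$. Let $e(x,y)$ be the measure of the subset where $(t_j,z_{j-1},z_j)\in Z_c$ for some $j$. Then
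\[\tilde k\geq c^N(c_1-e)\ \text{ on }B^2,\qquad\int_{B^2}e\leq N(T|B|)^{N-1}|Z_c|.\]
So $\tilde k\geq c^Nc_1/2$ outside a subset of $B^2$ of measure at most $2N(T|B|)^{N-1}|Z_c|/c_1$. The kernel of $K$ is given by $k(F(x),y)=\tilde k(x,y)e^{A(x)}/J_{T,0}(x)$. Since $B$ is arbitrary, the first and last assertions follow.

Finally, let $D$ be the set of $x\in B$ for which both $\{z\in B,\ k(x,z)<c\}$ and $\{z\in B,\ k(z,x)<c\}$ have measure at most $|B|/3$. Then $|B\setminus D|\leq6\pi_B(c)/|B|$, and $\int k(x,z)k(z,y)dz\geq c^2|B|/3$ for $x,y\in D$.
\end{proof}

Suppose that $K^\ell\geq c\,\Pi_D$ and $|D\cap B_1|>0$. Then $S^\ell\1_D\geq c|D|\1_D$, and $S^\ell\1_{B_1}$ dominates a positive multiple of $\1_D$. Therefore
\begin{equation}\label{eq:lower}
(c|D|)^{1/\ell}\leq\limsup_{n\to\infty}\langle\1_D,S^n\1_D\rangle^{1/n}\leq e^{\lambda_FT}\leq r(S)\leq e^{bT}.
\end{equation}
In particular $\lambda_F$ is finite, with constructive upper and lower bounds.

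\begin{lem}\label{lem:local}
Let $\lambda_0\in\R$. For every large enough ball $B$ and all $\lambda\geq\lambda_0$, the following hold.
\begin{enumerate}[label=\roman*),itemsep=0pt]
\item $\sum_ne^{-n\lambda T}\langle\1_B,V^n\1_B\rangle<\infty\iff G_\lambda\in L^1_\loc\iff G_\lambda\in L^1+L^\infty$.
\item If $\langle\1_B,V^nu\rangle\leq Ce^{n\lambda T}\|u\|$ for all $n$ and all $u\geq0$, then $\omega\leq\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W=e^{-\lambda T}V$ and $w=W^*\1=e^{A-\lambda T}$. Take $B$ such that $e^{A-\lambda_0T}\leq\frac12e^{-T\|\Div_x\vv\|_\infty}$ outside $B$. For $u\geq0$,
\begin{equation}\label{eq:exit}
\|W^{n+1}u\|=\langle w,W^nu\rangle\leq\|w\|_\infty\langle\1_B,W^nu\rangle+\tfrac12\|W^nu\|.
\end{equation}
Under the assumption of ii), this shows that $\|W^n\|$ is bounded, so $\omega\leq\lambda$.

In i), the implications from right to left are clear. If the series converges, summing~\eqref{eq:exit} gives $\int_BG_\lambda=\sum\|W^n\1_B\|<\infty$. The operator $Q=\1_{B^c}W^*$ has norm at most $1/2$ on both $L^1$ and $L^\infty$. Each partial sum $H$ of $G_\lambda$ is bounded and satisfies $H\leq1+\1_BG_\lambda+QH$. Iterating gives $G_\lambda\leq\sum_jQ^j(1+\1_BG_\lambda)\in L^\infty+L^1$.
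\end{proof}

The last lemma is the usual Krylov--Bogolyubov argument.

\begin{lem}\label{lem:measures}
Condition~\eqref{eq:sublinear} holds if and only if $F$ has no invariant probability measure, and then $\omega=-\infty$. If $a$ is continuous and $\omega>-\infty$, then $\int A\,d\mu\geq\omega T$ for some ergodic invariant probability measure $\mu$.
\end{lem}

\begin{proof}
Let $\mu_{n,x}=\frac1n\sum_{j<n}\delta_{F^j(x)}$ and $\nu_R(n)=\sup_x\mu_{n,x}(\overline B_R)$. By~\eqref{eq:flow}, condition~\eqref{eq:sublinear} means that $\nu_R(n)\to0$ for every $R$. An invariant probability measure satisfies $\mu(\overline B_R)\leq\nu_R(n)$, so~\eqref{eq:sublinear} excludes it. If instead $\nu_R(n)\not\to0$, some sequence $\mu_{n,x_n}$ has a nonzero vague limit point. This limit is invariant, since $\psi\circ F\in C_c$ for $\psi\in C_c$, and it can be normalized.

Given $\Gamma>0$, choose $R$ with $A\leq-\Gamma$ outside $B_R$. Then
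\begin{equation}\label{eq:An}
A_n/n\leq-\Gamma+(\Gamma+\sup A_+)\,\nu_R(n),
\end{equation}
so~\eqref{eq:sublinear} implies $\omega=-\infty$.

For the last assertion, choose $x_n$ with $A_n(x_n)\geq n\omega T-1$. The measures $\mu_{n,x_n}$ are tight, because $A$ is bounded above and tends to $-\infty$. A limit point $\mu$ is invariant, and $\int A\,d\mu\geq\omega T$ because $A$ is continuous and bounded above. One of its ergodic components has the same property.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:L1}}

Uniqueness follows from Lemmas~\ref{lem:unique} and~\ref{lem:positive}, and $\lambda_F$ is finite by~\eqref{eq:lower}.

Suppose that $\lambda_F>\omega$. By~\eqref{eq:omega} there exist $\underline\lambda$ and $n_0$ as in the statement. Let $\Lambda=r(S)\in[e^{\underline\lambda T},e^{bT}]$. For $n=jn_0$ we have $\Lambda^{-n}\|V^n\|\leq e^{-j}$. Together with Lemma~\ref{lem:compact} for $K_{nT,0}$, this shows that $S/\Lambda$ satisfies~\eqref{eq:D} with constructive data. Theorem~\ref{thm:op} and~\eqref{eq:floquet} give a Floquet triplet with bounded $\phi_t$, and~\eqref{eq:conv} for $s,t\in T\mathbb Z$. For general times with $t-s\geq2T$, write $S_{t,s}=S_{t,jT}S^{j-i}S_{iT,s}$ with $iT-s$ and $t-jT$ in $[0,T)$. The outer factors have norm at most $e^{bT}$, and~\eqref{eq:conv} follows. Shorter time intervals only affect $C$.

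Conversely, assume \Pone{} and fix $n$. Let $E\subset\{e^{A_n}>\|V^n\|/2\}$ have finite positive measure, and let $u=\1_E/|E|$. The function $V^nu\leq S^nu$ vanishes outside $F^n(E)$, so
\[\tfrac12\|V^n\|\leq\int_{F^n(E)}S^nu\leq e^{n\lambda_FT}\Big(Ce^{-n\rho T}+\|\phi_0\|_\infty\int_{F^n(E)}f_0\Big).\]
The last integral tends to $0$ with $|E|$. Hence $\|V^n\|\leq2Ce^{n(\lambda_F-\rho)T}$, and $\omega\leq\lambda_F-\rho$.\qed

\subsection{Proof of Theorem~\ref{thm:Linf}}

\emph{Step 1: $\lambda_F>\sigma$ implies \Pinf.} Fix $\lambda\in(\sigma,\lambda_F)$ and let $m=G_\lambda$. By Lemma~\ref{lem:local}, $1\leq m\leq C_0+g$ for some constant $C_0$ and some $g\in L^1_+$. Define $\widehat Su=mS(u/m)$ and $\widehat Vu=mV(u/m)$. The last identity in~\eqref{eq:omega} gives $\|\widehat V\|\leq e^{\lambda T}$. For $u\geq0$, the $L^\infty$ bound of Lemma~\ref{lem:compact} gives
\[0\leq\widehat S^nu-\widehat V^nu=mK_{nT,0}(u/m)\leq C_0K_{nT,0}u+C_n\|u\|g.\]
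In particular $\widehat S$ is bounded on $L^1$. Since $m\1_{B_1}\in L^1$ and $\|\widehat S^n(m\1_{B_1})\|\geq\|S^n\1_{B_1}\|$, we have
\[\Lambda:=r(\widehat S)\geq e^{\lambda_FT}>\|\widehat V\|.\]
It follows that $\widehat S/\Lambda$ satisfies~\eqref{eq:D}. Indeed, we first choose $n$ so that $\Lambda^{-n}\|\widehat V^n\|$ is small. We then choose $M$ and $B$ using Lemma~\ref{lem:compact} and the fact that $\|(g-M\1_B)_+\|$ can be made arbitrarily small. Condition~\eqref{eq:kernel} holds for $\widehat S$ with the kernel $m(x)k(x,y)/m(y)$.

Theorem~\ref{thm:op} provides an eigentriplet $(\Lambda,\hat f,\hat\phi)$ of $\widehat S$. Up to normalization, $f_0=\hat f/m$ and $\phi_0=m\hat\phi\in L^1+L^\infty$ form an eigentriplet of $S$, and
\[\big\|m\big(\Lambda^{-n}S^nu-\langle\phi_0,u\rangle f_0\big)\big\|\leq C\zeta^n\|mu\|\leq C'\zeta^n\|u\|_{L^1\cap L^\infty}.\]
By Lemma~\ref{lem:compact}, the operators $S_{t,s}$ with $t-s\leq T$ are uniformly bounded on $L^1\cap L^\infty$, and their adjoints preserve $L^1+L^\infty$. We pass to continuous time as in the previous proof.

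\medskip
\emph{Step 2: \Pinf{} implies $\lambda_F>\sigma$.} Let $B$ be given by Lemma~\ref{lem:local} for $\lambda_0=\lambda_F-1$. The sequence $e^{-n\lambda_FT}\langle\1_B,S^n\1_B\rangle$ converges geometrically to $\langle\phi_0,\1_B\rangle\langle\1_B,f_0\rangle>0$, and $K\geq c\,\Pi_B$. By Lemma~\ref{lem:renewal}~ii), $\sum e^{-n\lambda T}\langle\1_B,V^n\1_B\rangle$ is finite for some $\lambda\in(\lambda_0,\lambda_F)$. Lemma~\ref{lem:local} gives $\sigma\leq\lambda$.

\medskip
We now denote by $S_\eps=V+K_\eps$ and $\lambda_F(\eps)$ the objects attached to $\eps q$.

\medskip
\emph{Step 3: small mutation rates.} We claim that, for $\lambda\in[-\infty,\infty)$,
\begin{equation}\label{eq:claim}
G_\lambda\notin L^1_\loc\iff\lambda_F(\eps)>\lambda\ \text{ for all }\eps>0.
\end{equation}
Both sides are true for $\lambda=-\infty$, so let $\lambda$ be real. If $G_\lambda\notin L^1_\loc$, the series of Lemma~\ref{lem:local}~i) diverges for large $B$. Lemma~\ref{lem:renewal}~i) and~\eqref{eq:lower} then give $\lambda_F(\eps)>\lambda$.

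If $G_\lambda\in L^1_\loc$, then $G_\lambda\in L^1+L^\infty$, and Lemma~\ref{lem:compact} gives
\begin{equation}\label{eq:small}
\langle G_\lambda,K_\eps u\rangle\leq C\eps\|u\|\qquad\text{for }u\geq0,\ \eps\leq1.
\end{equation}
When also $C\eps\leq e^{\lambda T}$, this and~\eqref{eq:omega} yield $\langle G_\lambda,S_\eps u\rangle\leq e^{\lambda T}\langle G_\lambda,u\rangle$. As $G_\lambda\geq1$, we obtain $\lambda_F(\eps)\leq\lambda$.

\medskip
\emph{Step 4: the thresholds.} The $N$-th term of the Dyson--Phillips series is proportional to $\eps^N$. For $\eps'>\eps$ and any ball $B$, we thus have
\begin{equation}\label{eq:mono}
S_{\eps'}-S_\eps\geq(\eps'/\eps-1)K_\eps\geq(\eps'/\eps-1)\,c(\eps,B)\,\Pi_B.
\end{equation}
So $\lambda_F(\eps)$ is nondecreasing and tends to $+\infty$. We define
\[\eps_\sigma=\inf\{\eps>0,\ \lambda_F(\eps)>\sigma\},\qquad\eps_\omega=\inf\{\eps>0,\ \lambda_F(\eps)>\omega\}.\]
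By Step 1 and Theorem~\ref{thm:L1}, \Pinf{} holds for $\eps>\eps_\sigma$ and \Pone{} holds for $\eps>\eps_\omega$. The criteria for the vanishing of the thresholds are given by~\eqref{eq:claim}.

Suppose finally that $S_\eps$ has an eigentriplet $(e^{\lambda T},f_0,\phi_0)$. By Lemma~\ref{lem:unique} and~\eqref{eq:mono}, Lemma~\ref{lem:renewal}~i) applies to $S_{\eps'}$ with $W=S_\eps$. Hence $\lambda_F(\eps')>\lambda$ for all $\eps'>\eps$. Since $K_\eps\geq c\,\Pi_B$, both $f_0$ and $\phi_0$ are bounded below by a positive constant on each ball $B$. The bound on $f_0$ gives
\begin{equation}\label{eq:lambdasigma}
\int_Be^{A_n}=\|V^n\1_B\|\leq C\|S_\eps^nf_0\|=Ce^{n\lambda T}.
\end{equation}
Thus $\lambda\geq\sigma$, and so $\eps\geq\eps_\sigma$. If moreover $\phi_0$ is bounded, then
\[\langle\1_B,V^nu\rangle\leq C\langle\phi_0,S_\eps^nu\rangle\leq C'e^{n\lambda T}\|u\|\qquad\text{for }u\geq0.\]
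Lemma~\ref{lem:local}~ii) gives $\lambda\geq\omega$, and so $\eps\geq\eps_\omega$. This proves i) and completes ii).\qed

\subsection{Proof of Theorem~\ref{thm:drift}}

We use Atkinson's recurrence theorem~\cite{Atkinson} in the following form. Let $\Phi$ be an ergodic automorphism of a nonatomic standard probability space, let $g$ be real and integrable with mean zero, and let $D$ be measurable. Then, for a.e.\ $x\in D$, there are infinitely many $n\geq1$ such that $\Phi^n(x)\in D$ and $|\sum_{j<n}g(\Phi^j(x))|<1$.

\medskip
\emph{Step 1: sufficiency.} In case i), Lemma~\ref{lem:measures} gives $\omega=-\infty$, so Theorem~\ref{thm:L1} applies. Constructive values of $\underline\lambda$ and $n_0$ come from~\eqref{eq:lower} and~\eqref{eq:An}.

In case ii) we may assume $\omega>-\infty$. Let $\mu$ be the ergodic measure of Lemma~\ref{lem:measures}, and let $\lambda=\frac1T\int A\,d\mu\geq\omega$. As $\mu$ is absolutely continuous, Lemma~\ref{lem:positive} provides $D$ with $\mu(D)>0$, $|D\cap B_1|>0$ and $K^2\geq c\,\Pi_D$. By Atkinson's theorem, $\sum_ne^{A_n-n\lambda T}\1_D\circ F^n=\infty$ holds $\mu$-a.e.\ on $D$, hence on a subset of $D$ of positive Lebesgue measure. Integrating over $D$ gives $\sum_ne^{-n\lambda T}\langle\1_D,V^n\1_D\rangle=\infty$. Lemma~\ref{lem:renewal}~i) and~\eqref{eq:lower} yield $\lambda_F>\lambda\geq\omega$, and Theorem~\ref{thm:L1} applies.

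\medskip
\emph{Step 2: raising $\omega$ on small sets.} We turn to necessity and write $\omega(a)$ to display the dependence on the fitness. Let $\mu$ be an invariant probability measure. In case ii) we may take it singular: $F$ and $F^{-1}$ preserve null sets, so the singular part of an invariant measure is invariant. Let $\bar\mu$ be the image of $\frac{dt}T\otimes\mu$ on $[0,T)\times\R^d$ under $(t,x)\mapsto(t,X_{t,0}(x))$, seen as a measure on $\Sigma=(\R/T\mathbb Z)\times\R^d$. As $\bar\mu$ is tight, there is a continuous $a_0\leq-1$ satisfying \Ha{} and such that $\kappa:=\int a_0\,d\bar\mu>-\infty$.

We claim that there is a nonincreasing sequence of functions $\chi_i:\Sigma\to[0,1]$, continuous in case ii), such that $\chi_i\to0$ a.e.\ and
\begin{equation}\label{eq:raise}
\omega(a_0+\theta\chi_i)\geq\kappa+\theta/2\qquad\forall i\geq1,\ \theta\geq0.
\end{equation}

In case ii), $\bar\mu$ is singular. Take a compact null set $Z\subset\Sigma$ with $\bar\mu(Z)\geq1/2$, and set $\chi_i=(1-i\dist(\cdot,Z))_+$. For a continuous fitness $a$ we have $\esssup A_n=\sup A_n\geq\int A_n\,d\mu=nT\int a\,d\bar\mu$, which gives~\eqref{eq:raise}.

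In case i), choose points $x_n$ with $\int_0^{nT}a_0(t,X_{t,0}(x_n))\,dt\geq nT\kappa$. The curves $t\mapsto(t,X_{t,0}(x_n))$ cover a null subset of $\Sigma$. Let $(U_i)$ be a decreasing sequence of open neighborhoods of this set with $|U_i|\to0$, and set $\chi_i=\1_{U_i}$. A characteristic starting close enough to $x_n$ stays in $U_i$ up to time $nT$. For the fitness $a_0+\theta\chi_i$ we therefore have $\esssup A_n\geq nT(\kappa+\theta)$, which again gives~\eqref{eq:raise}.

\medskip
\emph{Step 3: necessity.} Let $I(a)=\int G_0(x)e^{-|x|}dx$, where $G_0$ is computed with the fitness $a$. It is finite when $\omega(a)<0$, in particular for $a_0$. We construct $a_j=a_{j-1}+\theta_j\chi_{i_j}$, with $\theta_j\geq0$ and $(i_j)$ increasing, such that
\[-2^{-j}<\omega(a_j)<0\qquad\text{and}\qquad I(a_j)\leq I(a_{j-1})+2^{-j}.\]
The map $a\mapsto\omega(a)$ is nondecreasing and $1$-Lipschitz for the uniform norm. Given $a_{j-1}$, the function $\theta\mapsto\lim_i\omega(a_{j-1}+\theta\chi_i)$ is thus continuous on $[0,\infty)$. It is negative at $0$ and tends to $+\infty$ by~\eqref{eq:raise}. Choose $\theta_j$ at which its value lies in $(-2^{-j},0)$. For all $i$ beyond some $i'$, $\omega(a_{j-1}+\theta_j\chi_i)$ lies in the same interval. The series $G_0$ for the index $i'$ is then bounded, and it dominates the later ones term by term. Since $\chi_i\to0$ a.e., dominated convergence gives $I(a_{j-1}+\theta_j\chi_i)\to I(a_{j-1})$. Any large $i_j$ is therefore suitable.

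We have $a_j\geq a_0+(\theta_1+\dots+\theta_j)\chi_{i_j}$, so~\eqref{eq:raise} gives $\sum\theta_j\leq2|\kappa|$. Hence $a_j$ increases uniformly to a function $a$ that satisfies \Ha{} and is continuous in case ii). We have $\omega(a)=0$, and $I(a)<\infty$ by monotone convergence. Thus $G_\omega\in L^1_\loc$. By Theorem~\ref{thm:Linf}, for $q=\eps\1_{|x-y|<1}$ with $\eps$ small there is no Floquet triplet with bounded $\phi_0$.

\medskip
\emph{Step 4: proof of iii).} Condition~\eqref{eq:CEG} implies~\eqref{eq:sublinear}, which excludes fixed points. Suppose that $d\leq2$ and that the orientation-preserving homeomorphism $F$ has no fixed point. Then every point has a neighborhood that no orbit visits twice. This is elementary for $d=1$, and it is a theorem of Brouwer for $d=2$, see~\cite{Franks}. Covering a closed ball by finitely many such neighborhoods and using~\eqref{eq:flow}, we get~\eqref{eq:CEG}.

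For $d=3$ we use a classical cylinder map over a Liouville rotation. Motionless coordinates can be added when $d>3$. Rescaling time, we take $T=1$. Set
\[n_j=2^{j!},\qquad\alpha=\sum_{j\geq1}\frac1{n_j},\qquad g(\theta)=\sum_{j\geq1}n_j^{-j/2}\cos(2\pi n_j\theta).\]
Then $\alpha$ is irrational, $\dist(n_j\alpha,\mathbb Z)\leq2n_j^{-j}$, and $g$ is smooth. Let $\chi\in C_c^\infty((0,\infty),[0,1])$ be equal to $1$ exactly at the point $1$, and set $\gamma(re^{2i\pi\theta})=\chi(r)g(\theta)+1-\chi(r)$. With $h\in C^\infty_c(0,1)$ of integral one, define on $\mathbb C\times\R$
\[\vv(t,z,y)=\big(2i\pi\alpha z,\ h(t)\gamma(e^{-2i\pi\alpha t}z)\big),\qquad t\in[0,1],\]
and extend it periodically. This drift is smooth, is divergence-free and satisfies \Hv. Its period map is $F(z,y)=(e^{2i\pi\alpha}z,y+\gamma(z))$. By Atkinson's theorem, some orbit on the cylinder $|z|=1$ returns infinitely often to $\{|y|<1\}$. So~\eqref{eq:CEG} fails.

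Suppose that $F$ has an invariant probability measure. When $|z|\neq1$, the mean of $\gamma$ on the circle through $z$ is positive, so $y\to+\infty$ along the orbit. The measure is thus carried by the cylinder, and its angular marginal is the Lebesgue measure. The sums $g_n(\theta)=\sum_{l<n}g(\theta+l\alpha)$ equal $y\circ F^n-y$, so they are bounded in probability. They are lacunary series, hence $\|g_n\|_{L^4}\leq C\|g_n\|_{L^2}$ with $C$ independent of $n$~\cite[Chapter~V]{Zygmund}. By the Paley--Zygmund inequality they are bounded in $L^2$. This contradicts
\[\sup_n|\widehat{g_n}(n_j)|=\frac{n_j^{-j/2}}{2|\sin(\pi n_j\alpha)|}\geq\frac{n_j^{j/2}}{4\pi}\xrightarrow[j\to\infty]{}\infty.\]
Hence~\eqref{eq:sublinear} holds.\qed

\subsection{Proof of Corollary~\ref{cor:main}}

\emph{Proof of i).} The functions $A$ and $F'>0$ are locally Lipschitz, and the orbits of $F$ are monotone. If $F$ has no fixed point, Theorem~\ref{thm:drift} applies. Otherwise let $\beta=\max_{F(p)=p}(A(p)-\log^+F'(p))$, which is attained since $A\to-\infty$.

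Let $p$ be a maximizer, let $\ell=\max(1,F'(p))$, and let $L$ be a Lipschitz constant of $A$ and $F'$ on $[p-1,p+1]$. For $|x-p|\leq1/n$ we have $|F(x)-p|\leq\ell e^{L/n}|x-p|$. So if $|x-p|\leq e^{-L}\ell^{-n}/n$, then $|F^j(x)-p|\leq1/n$ for all $j\leq n$, and $A_n(x)\geq nA(p)-L$. Therefore
\[\int_{p-1}^{p+1}e^{A_n-n\beta}\geq\frac{2e^{-2L}}n,\]
and $G_{\beta/T}\notin L^1_\loc$.

Now fix $\eta>0$ and a ball $B$. Around each fixed point with $F'>1$, choose an open interval on which $F'>1$ and $A-\log F'<\beta+\eta$. Let $O$ be the union of these intervals. Each of them is contained in its image, so no orbit enters $O$ from outside. The compact set $Z=\{x\in\overline B\setminus O,\ A(x)\geq\beta+\eta\}$ contains no fixed point. Hence $|F(x)-x|\geq\delta$ on $Z$ for some $\delta>0$.

Suppose that $x$ and $F^n(x)$ are in $B$. By monotonicity, the points $F^i(x)$, $i<n$, are in $B$, and at most $|B|/\delta$ of them are in $Z$. Those in $O$ are the first $j$ ones, for some $j\leq n$. Thus $A_n(x)\leq n(\beta+\eta)+\log(F^j)'(x)+C$, with $C$ independent of $x$ and $n$. It follows that
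\[\langle\1_B,V^n\1_B\rangle\leq e^{C+n(\beta+\eta)}\sum_{j=0}^n\int_{F^{-j}(B)}(F^j)'=(n+1)|B|\,e^{C+n(\beta+\eta)}.\]
By Lemma~\ref{lem:local}, $G_\lambda\in L^1_\loc$ whenever $\lambda T>\beta$. So $\sigma T=\beta$ and $G_\sigma\notin L^1_\loc$, and Theorem~\ref{thm:Linf} gives \Pinf.

Invariant probability measures are carried by the fixed points. Lemma~\ref{lem:measures} and the bound $\sup A_n\geq nA(p)$ at fixed points then give the formula for $\omega$. Finally $\eps_\omega=0$ if and only if $G_\omega\notin L^1_\loc$, which by the above means $\omega=\sigma$. This is the stated condition.

\medskip
\emph{Proof of ii).} The affine map $F$ has a unique fixed point $p$. Let $J\geq1$ be the modulus of the determinant of $DF$ on its unstable subspace, and let $B$ be a large ball containing $p$. If $x\in B\cap F^{-n}(B)$, then the stable component of $x-p$ and the unstable component of $F^n(x)-p$ are bounded uniformly in $n$. Conversely, $x\in B\cap F^{-n}(B)$ as soon as these two components are smaller than a fixed constant. Hence $|B\cap F^{-n}(B)|\asymp J^{-n}$. On this set, $|F^j(x)-p|\leq C(\zeta^j+\zeta^{n-j})$ for $j\leq n$ and some $\zeta<1$, so $|A_n(x)-nA(p)|\leq C'$. Therefore $\langle\1_B,V^n\1_B\rangle\asymp e^{nA(p)}J^{-n}$. By Lemma~\ref{lem:local}, $\sigma T=A(p)-\log J$ and $G_\sigma\notin L^1_\loc$, and Theorem~\ref{thm:Linf} applies.

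\medskip
\emph{Proof of iii).} With $t=nT$,
\[-A_n(x)=t\Big(x_1+\frac{tx_2}2\Big)^2+\frac{t^3}{12}x_2^2+t\sum_{i\geq2}x_i^2.\]
So $\int_Be^{A_n}\asymp n^{-1-d/2}$ for every ball $B$. Hence $\sigma=0$ and $G_0\in L^1_\loc$, which gives $\eps_\sigma>0$.

Suppose that $S_\eps f=\Lambda f$ with $f\in L^1_+\setminus\{0\}$. The argument for~\eqref{eq:lambdasigma} uses only $f$ and gives $\Lambda\geq1$. Thus $f\leq Vf+K_\eps f$, and by iteration $f\leq V^nf+\sum_{j<n}V^jK_\eps f$. Since $e^{A_n}$ decreases to $0$ a.e., we have $\|V^nf\|\to0$. With~\eqref{eq:small} we obtain $\|f\|\leq\langle G_0,K_\eps f\rangle\leq C\eps\|f\|$, which is impossible for small $\eps$.\qed

\begin{thebibliography}{99}\small

\bibitem{Atkinson} G. Atkinson, Recurrence of co-cycles and random walks, \emph{J. London Math. Soc. (2)} 13 (1976), 486--488.

\bibitem{Burger} R. B\"urger, Perturbations of positive semigroups and applications to population genetics, \emph{Math. Z.} 197 (1988), 259--272.

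\bibitem{CM} J. A. Ca\~nizo and S. Mischler, Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups, \emph{J. Funct. Anal.} 284 (2023).

\bibitem{CEG} B. Cloez, A. El Abdouni and P. Gabriel, The principal eigenvalue problem for time-periodic nonlocal equations with drift, arXiv preprint, September 2024.

\bibitem{CG} B. Cloez and P. Gabriel, On an irreducibility type condition for the ergodicity of nonconservative semigroups, \emph{C. R. Math. Acad. Sci. Paris} 358 (2020), 733--742.

\bibitem{Coville} J. Coville, On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators, \emph{J. Differential Equations} 249 (2010), 2921--2953.

\bibitem{CH} J. Coville and F. Hamel, On generalized principal eigenvalues of nonlocal operators with a drift, \emph{Nonlinear Anal.} 193 (2020).

\bibitem{DGL} A. Ducrot, Q. Griette and X. Liang, preprint (2026) on periodic nonlocal operators with sign-changing advection, as cited in~\cite{He,LZZ}.

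\bibitem{FGM} C. Fonte Sanchez, P. Gabriel and S. Mischler, On the Krein--Rutman theorem and beyond, arXiv:2305.06652.

\bibitem{Franks} J. Franks, A new proof of the Brouwer plane translation theorem, \emph{Ergodic Theory Dynam. Systems} 12 (1992), 217--226.

\bibitem{GPP} J. Guilberteau, C. Pouchol and N. Pouradier Duteil, Long-time behaviour of an advection-selection equation, arXiv:2301.02470.

\bibitem{HM} M. Hairer and J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011, 109--117.

\bibitem{He} B. He, Principal profiles, characteristic communication and critical asymptotics for cooperative nonlocal systems on the circle, arXiv:2610.36851.

\bibitem{LZZ} X. Liang, L. Zhang and N. Zhang, Principal eigenvalues for transport-nonlocal operators on compact manifolds: ergodic averages and quotient reduction, arXiv:2611.29159.

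\bibitem{Nummelin} E. Nummelin, \emph{General Irreducible Markov Chains and Non-Negative Operators}, Cambridge University Press, 1984.

\bibitem{RS} N. Rawal and W. Shen, Criteria for the existence and lower bounds of principal eigenvalues of time periodic nonlocal dispersal operators and applications, \emph{J. Dynam. Differential Equations} 24 (2012), 927--954.

\bibitem{WFLN} H. Wu, X. Fang, W.-T. Li and W. Ni, Principal spectral theory of time-periodic nonlocal advective cooperative systems and its applications, arXiv:2611.30262.

\bibitem{Zygmund} A. Zygmund, \emph{Trigonometric Series}, Vol.~I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}
\end{document}
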